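\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{Huge}
\centerline{On approximation by two conjugates}
\end{Huge}
\vskip+1.5cm

{\bf 1. The exponent $\tau_n$.}

Let $\xi$ be a transcendental real number. We write $H(P)$ for the largest absolute value of the coefficients of a polynomial $P$. For an algebraic number $\alpha$, we write $H(\alpha)$ for the height of its minimal polynomial over $\mathbb Z$. For $n\ge 2$ let $\tau_n=\tau_n(\xi)$ be the supremum of those $\tau$ for which infinitely many algebraic numbers $\alpha$ of degree $\le n$ have two distinct conjugates $\alpha_1,\alpha_2\in\mathbb C$ with
$$
\max(|\xi-\alpha_1|,|\xi-\alpha_2|)\le H(\alpha)^{-\tau}.
$$
We determine the least possible rate of growth of $\tau_n$.

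{\bf Theorem 1.}\,\,{\it There is an absolute constant $C$ with the following property. For every transcendental real $\xi$ and every integer $n_0\ge 2$, the interval $[n_0,Cn_0]$ contains an even $n$ with
\begin{equation}\label{main}
\tau_n(\xi)\ge \frac{n+2}{4}.
\end{equation}}

The right-hand side of (\ref{main}) cannot be increased for any $n$.

{\bf Theorem 2.}\,\,{\it For $\xi=\sum_{j\ge1}2^{-j!}$ one has $\tau_n(\xi)\le (n+2)/4$ for all $n\ge 2$, with equality for all even $n$.}

In particular,
$$
\min_{\xi}\,\limsup_{n\to\infty}\frac{\tau_n(\xi)}{n}=\frac14 .
$$

{\bf Remark.}\,\, We do not prove (\ref{main}) for every individual $n$, and this remains open. For a prescribed degree we obtain only the following weaker bound.

{\bf Theorem 3.}\,\,{\it For every transcendental real $\xi$ and every even $n\ge2$ one has $\tau_n(\xi)\ge (n+2)/6$.}

\vskip+0.3cm
{\bf 2. Earlier results.}

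Approximation by a single algebraic number of degree $\le n$ was studied by Wirsing \cite{Wi}. The expected exponent $n+1$ was obtained for $n=2$ by Davenport and Schmidt \cite{DS1}. For large $n$, the work of Badziahin and Schleischitz \cite{BS} and of Po\"els \cite{P} has brought the lower bound to about $n/(2-\log 2)$. The optimal factor of $n$ in that problem is unknown, even for the upper limit.

Approximation by several conjugates was introduced by Roy and Waldschmidt \cite{RW}. Their Theorem A, which even produces algebraic integers, gives $\tau_n\ge n/16$ for $n\ge 9$. They showed that $1/16$ cannot be replaced by a number greater than $1/2$, and remarked that the optimal exponent is hard to predict. Alain \cite{A} found the optimal exponent $2/n$ for approximation by all $n$ conjugates, which covers our case $n=2$. Close pairs of conjugates were studied from the metric point of view by Beresnevich, Bernik and G\"otze \cite{BBG}, who reached the exponent $(n+1)/3$ in that setting.

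Our proof relies on three known ideas. First, the absence of good approximations forces a derivative of all small polynomials to be small \cite{Wi,DS1,BS,P}. Second, a short dual vector gives a degenerate Hankel matrix \cite{DS2,RW}. Third, multiplication by the variable enlarges a space of polynomials in a controlled way \cite{PR,P}. We let the degree vary together with the height. In the limit this gives two differential inequalities for one bounded function of two variables, and we show that they are incompatible.

\vskip+0.3cm
{\bf 3. Successive minima.}

The constants in $\ll$ and $O(1)$, and the constant $c$, may depend on $\xi$ and on a bound for the degrees. Let $E_d$ be the space of real polynomials in $X$ of degree $<d$. We write $P=\sum P_i(X-\xi)^i$. For nonzero $G\in\mathbb Z[X]$ put
$$
g(G)=\log H(G),\qquad v(G)=\log\frac{H(G)}{|G_0|},\qquad v'(G)=\log\frac{H(G)}{|G_1|}.
$$
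We use Gelfond's estimate $H(PQ)\asymp H(P)H(Q)$ without comment.

Take parameters $q>0$, $0\le w\le q/2$, $0\le\sigma\le q$, and consider the norm
$$
\|P\|_\sigma=\max\left(e^{2q}|P_0|,\ e^{q+w}|P_1|,\ e^{\sigma}|P_2|,\ |P_3|,\ |P_4|,\dots\right).
$$
For $d\ge3$ let $e^{L_1}\le\dots\le e^{L_d}$ be the successive minima of the lattice $E_d\cap\mathbb Z[X]$ in this norm. Let $V_\sigma(d,t)$ be the span of the lattice points of norm $\le e^t$, and let $s_\sigma(d,t)$ be its codimension in $E_d$. Put
$$
\varphi_\sigma(d,t)=\sum_i\max(t-L_i,0),\qquad
h_\sigma(d,t)=\sum_i\max(L_i-t,0)=\int_t^\infty s_\sigma(d,u)\,du .
$$
The number of lattice points of norm $\le e^t$ is $\asymp e^{\varphi_\sigma(d,t)}$. Minkowski's second theorem gives
\begin{equation}\label{mink}
\varphi_\sigma(d,t)-h_\sigma(d,t)=dt-3q-w-\sigma+O(1).
\end{equation}
The weights in the norm do not increase, so $\|XP\|_\sigma\ll\|P\|_\sigma$. Hence
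\begin{equation}\label{up}
V_\sigma(d+1,t+c)\supset V_\sigma(d,t)+XV_\sigma(d,t).
\end{equation}
We call a nonzero space of polynomials {\it free} if its elements have no common complex root.

We need one volume estimate. Let $u_0,u_1\ge 0$, and write $g,v,v'$ for the quantities attached to $G$. Consider the set of $R\in E_r$ with $|(GR)_0|\le e^{-u_0}$, $|(GR)_1|\le e^{-u_1}$ and $|(GR)_i|\le1$ for all $i$. It lies in a cube with side $\ll e^{-g}$. It also lies in two strips, given by the forms $G_0R_0$ and $G_1R_0+G_0R_1$. So its volume is $\ll e^{-rg-\delta}$, where
\begin{equation}\label{vol}
\delta=\begin{cases}\max(0,\ u_0-v),& r=1,\\ \max(0,\ u_0-v,\ u_1-v',\ u_0+u_1-2v),& r\ge2.\end{cases}
\end{equation}

{\bf Lemma 1.}\,\,{\it Let $V$ be a space of dimension $r\ge1$ spanned by integer polynomials. Then $\dim(V+XV)\ge r+1$. Equality implies $V=GE_r$ with a primitive $G\in\mathbb Z[X]$.}

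Proof. The inequality follows by comparing degrees. If equality holds and $r\ge2$, then $W=\{P\in V:XP\in V\}$ has dimension $r-1$. Hence $W+XW=V$, and we use induction. $\Box$

A free space of the form $GE_r$ contains $1$. So, after enlarging $c$, Lemma 1 and (\ref{up}) give
\begin{equation}\label{grow}
s_\sigma(d+\ell,t+c)\le s_\sigma(d,t)-\ell\quad\text{if $V_\sigma(d,t)$ is free and } 0\le \ell\le s_\sigma(d,t).
\end{equation}

{\bf Lemma 2.}\,\,{\it The difference $\Delta_\sigma(d,t)=h_\sigma(d,t)-h_\sigma(d+1,t)$ satisfies, for $t\ge0$,
$$
-O(1)\le\Delta_\sigma(d,t)\le t+O(1),\qquad \Delta_\sigma(d+1,t)\le\Delta_\sigma(d,t)+O(1).
$$
If all elements of $V_\sigma(d+1,t)\ne0$ are divisible by a primitive $G$, then $\Delta_\sigma(d,t)\ge g(G)-O(1)$.}

Proof. Let $N_d$ be the number of lattice points of norm $\le e^t$ in $E_d$. Replacing $t$ by $t+O(1)$ changes it by a bounded factor. By (\ref{mink}), $\Delta_\sigma(d,t)=t-\log(N_{d+1}/N_d)+O(1)$. Clearly $N_{d+1}\ge N_d$. Suppose that the points counted by $N_{d+1}$ have the form $GR$, where $G=1$ is allowed. The coefficient of $X^{d-\deg G}$ in $R$ takes $\ll e^{t-g(G)}$ values, so $N_{d+1}\ll e^{t-g(G)}N_d$.

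Finally, consider the map $(P,Q)\mapsto P+XQ$ on $E_{d+1}^2$. Its kernel consists of the pairs $(-XR,R)$ with $R\in E_d$. Therefore $N_{d+1}^2\ll N_{d+2}N_d$. $\Box$

We use Walkowiak's form of Hilbert's irreducibility theorem \cite{Wa}. Let $\Phi\in\mathbb Z[T,X]$ be irreducible over $\mathbb Q$, with $\deg_X\Phi\ge2$ and height $\le H$, and let $H,B\ge16$. Then $\Phi(T,X)$ is reducible in $\mathbb Q[X]$ for at most $B^{1/2}(\log H\log B)^{A}$ integers $T\in[1,B]$, where $A$ depends only on the degree of $\Phi$.

{\bf Lemma 3.}\,\,{\it Let $\mu>\tau_{d-1}$, and let $t$ be large in terms of $\xi,d,\mu$. Suppose that $V_0(d,t)$ is free and
$$
\sigma\le\min(2q-2\mu t,\ q+w-\mu t).
$$
Then $V_\sigma(d,t)=V_0(d,t)$ and $h_\sigma(d,t)=h_0(d,t)+\sigma+O(1)$. In particular $V_0(d,t)\ne E_d$ if $\sigma$ is large.}

Proof. By (\ref{mink}) it is enough to show that $\|P\|_\sigma=\|P\|_0$ for all lattice points with $\|P\|_0\le e^t$. Suppose that $e^\sigma|P_2|>\|P\|_0$ for one of them. Passing to a multiple, we may assume $e^t/2<\|P\|_0\le e^t$. Since $V_0(d,t)$ is free, there is a lattice point $Q$ coprime to $P$ with $\|Q\|_0\ll e^t$.

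Fix a small $\varepsilon>0$. By Walkowiak's theorem, there is an integer $T\in[1,e^{\varepsilon t}]$ such that $F=TP+Q$ is irreducible and $|F_2|\ge|P_2|$; the last condition excludes at most two values of $T$. With $\eta=e^{(\varepsilon-\mu)t}$ we have
$$
|F_0/F_2|\ll\eta^2,\qquad |F_1/F_2|\ll\eta,\qquad H(F)\ll e^{(1+\varepsilon)t}.
$$
Let $|z_1|\ge|z_2|\ge\dots$ be the numbers $1/(\alpha-\xi)$, where $\alpha$ runs over the roots of $F$. Then
$$
|F_2/F_0|\ll|z_1z_2|\ll|z_2|\,(|F_1/F_0|+|z_2|),
$$
so $|z_2|\gg1/\eta$. Thus two roots of $F$ lie within $O(\eta)$ of $\xi$. For large $t$ this is impossible, once $(\mu-\varepsilon)/(1+\varepsilon)>\tau_{d-1}$. $\Box$

The next lemma is a version of the Hankel matrix argument of \cite{DS2,RW}.

{\bf Lemma 4.}\,\,{\it Let $d=2k-1\ge3$ and $\sigma\le2w$. Suppose that $kt-q-w$ is large and $V_\sigma(d,2t)\ne E_d$. Then there are a nonzero integral linear form $y$ on $E_d$, an integer $m\in[1,k-1]$ and a primitive $G$ of degree $\le m$ such that
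$$
|y(P)|\ll e^{-2t}\|P\|_\sigma,\qquad y(GE_{d-m})=0,
$$
\begin{equation}\label{h1}
mt+(k-m)g(G)\le w+\min(q,v(G))+O(1).
\end{equation}
If $m\le k-2$, then also
\begin{equation}\label{h2}
mt+(k-m)g(G)\le 2v(G)+O(1).
\end{equation}}

Proof. A nonzero integral form $y$ with the stated bound exists by Mahler's duality theorem. On $E_k$ consider the norm $|A|=\max(e^q|A_0|,e^w|A_1|,|A_2|,\dots)$. Then $\|AA'\|_\sigma\ll|A||A'|$. So the integral bilinear form $y(AA')$ is $\ll e^{-2t}|A||A'|$. Let $m\ge1$ be its rank and $K$ its kernel.

On the quotient lattice in $E_k/K$ this form has a nonzero integer determinant. Hence the product of the successive minima of the quotient norm is $\gg e^{mt}$, and the projection of the unit ball has volume $\ll e^{-mt}$. The ball itself has volume $\asymp e^{-q-w}$. It follows that $m<k$, and that the section of the ball by $K$ has volume $\gg e^{mt-q-w}$. All volumes here are normalized by the corresponding lattices.

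Put $r=k-m$ and $W=\{A\in K:XA\in K\}$. The pairing $y(AA')$ on $E_{k-1}\times E_{k+1}$ has left kernel $W$. So its right kernel has dimension $\dim W+2$, and it contains $K+XK$. Since $\dim(K+XK)=2r-\dim W$, we get $\dim(K+XK)\le r+1$. By Lemma 1, $K=GE_r$. Thus $y$ vanishes on $GE_{d-m}$. Now (\ref{vol}) with $u_0=q$, $u_1=w$ gives (\ref{h1}) and (\ref{h2}). $\Box$

{\bf Lemma 5.}\,\,{\it Let $k\ge2$ and $\tau_{2k-2}<k/2$. Then $v(U)\le k\,g(U)+O(1)$ for all irreducible $U\in\mathbb Z[X]$ of degree $\le k/2$.}

Proof. Choose $\tau_{2k-2}<\mu<\nu/2<k/2$. Suppose that $v(U)\ge k\,g(U)$, where $U$ is primitive and $g(U)$ is large. Put
$$
d=2k-1,\qquad q=\nu g(U),\qquad w=0,\qquad t=g(U)+c_1,
$$
with a large constant $c_1$. Lemma 3 with $\sigma=q-2\mu t$ shows that $V_0(d,2t)\ne E_d$. Take $y,m,G$ from Lemma 4, applied with $\sigma=0$.

We have $\|X^iU^2\|_0\ll e^{2g(U)}$, so $y$ vanishes on the multiples of $U^2$ in $E_d$. By (\ref{h1}), $g(G)\le\nu g(U)/k+O(1)$, so $G$ is coprime to $U$. Since $\deg U^2\le k\le d-m$, the space $GE_{d-m}$ meets every residue class modulo $U^2$. Hence $y=0$, a contradiction. $\Box$

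\vskip+0.3cm
{\bf 4. The main estimates.}

Suppose that Theorem 1 is false. Then for every $j$ there are a transcendental real $\xi=\xi_j$ and an integer $n_j\ge2$ with
\begin{equation}\label{hyp}
\tau_n(\xi)<\frac{n+2}{4}\quad\text{for all even } n\in[n_j,j^2n_j].
\end{equation}
Put $D=jn_j$. After $\xi$ and $D$ are fixed, we choose $q$ very large and put $w=0.08\,q$. More precisely, $q/D^2$ is to exceed $j$ times all the constants $O(1)$ and all the lower bounds for $t$ that occur for degrees $\le jD$.

We consider pairs $(d,t)$ such that $(d/D,\,tD/q)$ lies in a fixed compact subset of $(0,\infty)^2$, and we write
$$
x=dt/q.
$$
The symbol $o(\cdot)$ refers to $j\to\infty$ and is uniform on such a subset. Note that $n_j=o(d)$ and $t=o(q)$.

Lemma 5 with $k=\max(2m,n_j)$, applied to the irreducible factors of $G$, gives
\begin{equation}\label{v}
v(G)\le(2m+n_j)\,g(G)+O(1)\qquad\text{if } \deg G\le m\le d+1 .
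\end{equation}

{\bf Lemma 6.}\,\,{\it Let $G$ be primitive, of degree $m\le d$, with $g(G)\le t+O(1)$. Put $Z=m\,g(G)$. Then
$$
v(G)\le1.01\,Z+o(q)\qquad\text{or}\qquad v'(G)\le\tfrac7{12}Z+o(q).
$$}

Proof. We omit the errors $o(q)$. For a root $\alpha$ put $a(\alpha)=\max(0,-\log|\xi-\alpha|)$. Then $v(G)$ is the sum of $a(\alpha)$ over the roots of $G$.

First let $Q$ be an irreducible factor of $G$, and put $Z_Q=\deg Q\cdot g(Q)$. Let $a_1\ge a_2\ge\dots$ be the values of $a$ at its roots. The discriminant of $Q$ is a nonzero integer, so $\sum_i(i-1)a_i\le Z_Q$. By (\ref{hyp}) we have $a_3\le a_2\le Z_Q/4$. Hence
$$
3\sum_{i\ge2}a_i\le 2a_2+a_3+\sum_i(i-1)a_i\le\tfrac74Z_Q .
$$
Also $v(Q)\le2Z_Q$ by (\ref{v}). By Cauchy's inequality, $\sum_Q\sqrt{Z_Q}\le\sqrt Z$, where the factors are counted with multiplicity.

Let the largest $Z_Q$ be $\lambda^2Z$. If $\lambda\le0.55$, then $v(G)\le2(0.55^2+0.45^2)Z=1.01Z$. Otherwise let $\alpha$ be the root of this largest factor nearest to $\xi$. The sum of $a$ over all the other roots of $G$ is at most
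$$
\left(\tfrac7{12}\lambda^2+2(1-\lambda)^2\right)Z\le\tfrac7{12}Z,
$$
and each of its terms is at most $\max(\frac14,\,2\cdot0.45^2)Z=0.405Z$.

Suppose that $a(\alpha)$ exceeds $0$ and all these terms by a large constant. Then $|G'(\xi)/G(\xi)|\gg e^{a(\alpha)}$, and $v'(G)\le\frac7{12}Z$. In the opposite case $v(G)\le(\frac7{12}+0.405)Z\le Z$. $\Box$

{\bf Lemma 7.}\,\,{\it If $x\ge5$, $\sigma\le0.16\,q$ and $j$ is large, then $V_\sigma(d,t)=E_d$.}

Proof. Suppose not. By (\ref{up}), Lemma 4 applies with $k=\lceil d/2\rceil$ and with $t'=(t-c)/2$ in place of $t$. Put $Y=kt'/q$, so that $Y\ge\frac54-o(1)$. Write $g=g(G)$ and $z=mg/q$. From (\ref{h1}) we get $m\le k-2$ and $g\le t'$, so $z\le Y$.

By (\ref{h2}) and (\ref{v}),
$$
m(t'-O(1))+(k-2n_j)g\le5mg .
$$
The inequality of arithmetic and geometric means gives $z\ge\frac4{25}Y-o(1)\ge\frac15-o(1)$. In the same way (\ref{h1}) and (\ref{v}) give
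$$
2\sqrt{Yz}-z\le0.08+\min(1,2z)+o(1).
$$
For $\frac12\le z\le Y$ the left-hand side is at least $\sqrt{5/2}-\frac12-o(1)$, and $\sqrt{5/2}-\frac12>1.081$. On $[\frac15,\frac12]$ the concave function $\sqrt{5z}-3z$ exceeds $0.081$. Both cases are contradictory. $\Box$

Define a continuous increasing function $\theta$ by
$$
\theta(u)=\sqrt u\quad\left(0\le u\le\tfrac1{36}\right),\qquad \theta(u)=\tfrac1{12}+3u\quad\left(u\ge\tfrac1{36}\right).
$$
Then $\theta(u)\ge\sqrt u$ for all $u\ge0$, and $\theta(\frac1{18})=\frac14$.

{\bf Lemma 8.}\,\,{\it Let $3.68\le x\le4$. Put $S=s_0(d,t)/d$ and $T=\Delta_0(d,t)/t$. For each $t$, and for all $d$ with at most one exception,
$$
\frac{S+T}2\ge\min\left(\theta\left(\frac{2-x/2+h_0(d,t)/q}{x}\right),\ \frac14\right)-o(1).
$$}

Proof. By (\ref{mink}), $\varphi_0(d,t)\ge(x-3.08-o(1))q$, so $V_0(d,t)\ne0$. This space increases with $d$. So, apart from at most one $d$, one of the following two cases holds.

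{\it Case 1: $V_0(d,t)$ is free.} Put $\mu=(d+3)/4$; then $\tau_{d-1}\le\tau_d<\mu$ by (\ref{hyp}). Put
$$
\sigma=\max(2q-2\mu t,\,0)=(2-x/2+o(1))\,q .
$$
Since $\mu t\ge0.92q$, we have $\sigma\le0.16q$ and $2q-2\mu t\le q+w-\mu t$. We apply Lemma 3 to $d$ and to $d+1$; for $\sigma=0$ there is nothing to prove. It shows that $V_\sigma(d,t)=V_0(d,t)$ and
$$
h_\sigma(d,t)=h_0(d,t)+\sigma+O(1),\qquad\Delta_\sigma(d,t)=\Delta_0(d,t)+O(1).
$$
Let $s=s_0(d,t)$ and $\ell=\min(s,\lceil d/6\rceil)$. By Lemma 2,
$$
h_\sigma(d+\ell,t)\ge h_0(d,t)+\sigma-\ell\Delta_0(d,t)-O(1).
$$
By (\ref{grow}), $s_\sigma(d+\ell,t+c)\le s-\ell$. If $\ell<s$, then $s_\sigma(d+\ell,7t/6)=0$ by Lemma 7, because $(7/6)^2\cdot3.68>5$. So in any case
$$
h_\sigma(d+\ell,t)\le(s-\ell)t/6+O(1).
$$
Put $\Gamma=(h_0(d,t)+\sigma)/(dt)$ and $M=(S+T)/2$. Up to $o(1)$, we have proved that
$$
\Gamma\le S(2M-S)\quad\text{if } S\le\tfrac16,\qquad \Gamma\le\tfrac M3-\tfrac1{36}\quad\text{if } S\ge\tfrac16 .
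$$
Each of these gives $M\ge\theta(\Gamma)-o(1)$.

{\it Case 2: $V_0(d+1,t)$ is not free.} Let $G$ be a primitive common divisor of its elements, of degree $m\ge1$, and write $g=g(G)$, $v=v(G)$. Then $s_0(d,t)\ge m$, and $\Delta_0(d,t)\ge g-O(1)$ by Lemma 2. So it is enough to bound $mg$ from below.

Put $\varphi=\varphi_0(d+1,t)$ and $r=\dim V_0(d+1,t)$. Let $e^{t-p}$ be the first minimum in $E_{d+1}$. Then $rp\ge\varphi$. In particular $r/d$ and $p/t$ are bounded below by a positive absolute constant.

Let $\varphi^*$ be the analogue of $\varphi_0$ for the norm $\|R\|^*=e^{-g}\|GR\|_0$. Then $\varphi^*(d+1-m,t-g)=\varphi$. Now raise the degree by $m$ and the level by $g$. By Lemma 1, every nonzero span of short vectors gains at least $m$ dimensions. Integrating the dimension over the level, we get
$$
\varphi^*(d+1,t)\ge\varphi+rg+m(p+g)-O(1).
$$
On the other hand, if $\|R\|^*\le e^t$, then $H(R)\ll e^t$. Moreover the point $(R_0,R_1)$ lies in a parallelogram which is covered by $\ll e^{2v}$ rectangles with sides $e^{t-2q}$ and $e^{t-q-w}$. So $\varphi^*(d+1,t)\le\varphi+2v+O(1)$. Together with (\ref{v}) this gives
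$$
(r-2n_j)g+m(p-O(1))\le3mg .
$$
Hence $\sqrt{mg}\ge(\frac23-o(1))\sqrt\varphi$, and
$$
\frac{S+T}2\ge\sqrt{\frac{mg}{dt}}-o(1)\ge\frac23\sqrt{\frac{x-3.08}{x}}-o(1).
$$
For $x\ge3.68$ the last main term exceeds $0.26$. $\Box$

For the last estimate put
$$
B(x)=\max\left(0,\ \ 2.93-1.53\sqrt x,\ \ 4.932-2.721\sqrt x\right).
$$

{\bf Lemma 9.}\,\,{\it For every pair $(d,t)$,
$$
s_0(d+1,t+c)\le s_0(d,t)-1\qquad\text{or}\qquad h_0(d,t)/q\le B(x)+o(1).
$$}

Proof. Suppose that the first inequality fails, and put $r=\dim V_0(d,t)$. If $r\le1$, then $\varphi_0(d,t)=o(q)$. So $h_0(d,t)/q=3.08-x+o(1)$, and $3.08-x\le B(x)$.

Let $r\ge2$. By (\ref{up}) and Lemma 1, $V_0(d,t)=GE_r$ with $G$ primitive, of degree $m\le d-r$. We apply Minkowski's second theorem in this space, and use (\ref{vol}) with $u_0=2q$, $u_1=1.08q$. This gives
$$
0\le\varphi_0(d,t)\le r(t-g)-\delta+O(1).
$$
In particular $g\le t+O(1)$. Put $z=mg/q$; from now on we omit the errors $o(1)$. Then $z\le x$ and $(d-m)(t-g)\le(\sqrt x-\sqrt z)^2q$. By (\ref{mink}),
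\begin{equation}\label{om}
h_0(d,t)/q\le\omega+z-2\sqrt{xz},\qquad\text{where } \omega=3.08-\delta/q .
\end{equation}
By (\ref{vol}) and (\ref{v}), $\omega\le\min(4z,\,3.08)$. By (\ref{vol}) and Lemma 6, either $\omega\le1.08+1.01z$ or $\omega\le2+\frac7{12}z$. For $z\le2$ the first of these implies the second. Thus in all cases
$$
\omega\le\min\left(4z,\ \ 2+\tfrac7{12}z,\ \ 3.08\right).
$$
This function has its breaks at $z_1=\frac{24}{41}$ and $z_2=\frac{324}{175}$. Substitute it for $\omega$ in (\ref{om}). The result is convex in $\sqrt z$ on $[0,z_1]$ and on $[z_1,z_2]$, and it decreases for $z_2\le z\le x$. So it is at most the largest of its values at $0,z_1,z_2$. These values are
$$
0,\qquad 5z_1-2\sqrt{z_1x},\qquad 3.08+z_2-2\sqrt{z_2x},
$$
and none of them exceeds $B(x)$. $\Box$

\vskip+0.3cm
{\bf 5. Proof of Theorem 1.}

We keep the assumption (\ref{hyp}) and consider the functions
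$$
h^{(j)}(a,b)=\frac1q\,h_0\!\left(\lfloor aD\rfloor,\frac{bq}{D}\right),\qquad a,b>0 .
$$
Their values lie in $[0,\,3.08+o(1)]$. By Lemma 2 and the bound $s_0(d,t)\le d$, a subsequence converges locally uniformly to a locally Lipschitz function $h$, and
\begin{equation}\label{bd}
0\le h\le3.08 .
\end{equation}
Along this subsequence, $aS$ and $bT$ converge as distributions to $-\partial_bh$ and $-\partial_ah$.

Put $x=ab$, and let $h'=(a\,\partial_ah+b\,\partial_bh)/(2x)$. This is the derivative of $h$ with respect to $x$ along a ray from the origin. Lemma 8 gives
\begin{equation}\label{d1}
-h'\ge\min\left(\theta\left(\frac{2-x/2+h}{x}\right),\ \frac14\right)\quad\text{almost everywhere in } 3.68<x<4 .
\end{equation}
If we integrate the first alternative of Lemma 9 over $t$ and sum it over $d$, we get
\begin{equation}\label{d2}
\partial_a\partial_bh\ge1\quad\text{as a distribution on the open set where } h>B(ab).
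\end{equation}

First we use (\ref{d1}). Write $y=4-x\in[0,\,0.32]$. Since $h\ge0$, we have $-h'\ge\sqrt{y/8}$. Integration along almost every ray, and continuity, give $h\ge y^{3/2}/\sqrt{18}$. Next we note that
$$
(4-y)\left(\sqrt{\frac y8}+\frac y{12}\right)^2\le\frac y2+\frac{y^{3/2}}{\sqrt{18}},\qquad \sqrt{\frac y8}+\frac y{12}<\frac14 .
$$
So a second use of (\ref{d1}) gives $-h'\ge\sqrt{y/8}+y/12$, and
$$
h\ge\frac{y^{3/2}}{\sqrt{18}}+\frac{y^2}{24}.
$$
At $y=0.32$ the right-hand side exceeds $0.0469$, and $(0.16+0.0469)/3.68>\frac1{18}$. We use (\ref{d1}) a third time. It shows that, for some small $\eta>0$,
\begin{equation}\label{strip}
h\ge0.046,\qquad -h'\ge\tfrac14\qquad\text{almost everywhere in } 3.68<x<3.68+2\eta .
\end{equation}

Now we compare $h$ with
$$
F(x)=0.046+4.6\log\frac{3.68}{x}+x-3.68 .
$$
We have $\partial_a\partial_bF(ab)=1$. In the strip (\ref{strip}) we have $F\le0.046$ and $-F'\le\frac14$. Moreover, if $\eta$ is small, then
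\begin{equation}\label{FB}
F(x)>B(x)+0.01\qquad\text{for } 0<x<3.68+2\eta .
\end{equation}
Indeed, $F>0.04$ in this range. The derivative of $F(x)+\kappa\sqrt x$ equals $(x+\frac\kappa2\sqrt x-4.6)/x$, and for $\kappa>0$ it changes sign once. So $F(x)-2.93+1.53\sqrt x$ has its minimum $0.0157\ldots$ at $x=3.225\ldots$\,, and $F(x)-4.932+2.721\sqrt x$ has its minimum $0.0143\ldots$ at $x=2.464\ldots$\,.

Consider $u=h-F(ab)$ as a function of $\alpha=\log a$ and $\beta=\log b$, in the half-plane $x<3.68+2\eta$. By (\ref{d2}) and (\ref{FB}), $u_{\alpha\beta}\ge0$ wherever $u>-0.01$. In the strip (\ref{strip}) we have $u\ge0$ and $u_\alpha+u_\beta\le0$.

For a point $A=(\alpha_0,\beta_0)$ with $x\le3.68$, let $\mathcal T_A$ be the triangle
$$
\alpha\ge\alpha_0,\qquad\beta\ge\beta_0,\qquad\alpha+\beta\le\log(3.68+\eta).
$$
Let $A_1,A_2$ be its other two vertices. For smooth functions d'Alembert's formula reads
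$$
u(A)=\frac{u(A_1)+u(A_2)}2-\frac12\int_{A_1A_2}(u_\alpha+u_\beta)\,|d\alpha|+\iint_{\mathcal T_A}u_{\alpha\beta}\,d\alpha\,d\beta .
$$
We apply it to the convolutions of $u$ with nonnegative smooth kernels of shrinking support. It follows that $u(A)\ge0$ whenever $u>-0.01$ on $\mathcal T_A$.

By (\ref{bd}), $u\to-\infty$ as $x\to0$. So some triangle $\mathcal T_{A'}$ contains points with $u\le-0.005$. Among them take a point $A$ with the largest value of $\alpha+\beta$. It has $x\le3.68$, and $u\ge-0.005$ on $\mathcal T_A\subset\mathcal T_{A'}$. Hence $u(A)\ge0$. This contradiction proves Theorem 1. $\Box$

\vskip+0.3cm
{\bf 6. Proofs of Theorems 2 and 3.}

As in \cite[Section 10]{RW}, the upper bound comes from Liouville's inequality. We apply it at two consecutive partial sums. Let $r_j$ be the $j$-th partial sum of $\xi=\sum2^{-j!}$, and put $g_j=j!\log2$. Then $r_j$ has denominator $e^{g_j}$, and $|\xi-r_j|\ll e^{-g_{j+1}}$.

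Let $P$ be irreducible, of degree $\le n$ and of large height $e^g$. Suppose that two of its roots lie within $e^{-\mu g}$ of $\xi$, where $\mu>1$. Then for all $i$
$$
e^{-ng_i}\le|P(r_i)|\ll e^{g-2\min(\mu g,\,g_{i+1})}.
$$
Choose $j$ with $g_j\le\mu g<g_{j+1}$. Taking $i=j$ and $i=j-1$, we get
$$
(2\mu-1)g\le ng_j+O(1),\qquad g\ge(2-n/j)g_j-O(1).
$$
As $g\to\infty$, this forces $\mu\le(n+2)/4$.

The linear polynomials $U$ with roots $r_j$ satisfy $v(U)/g(U)\to\infty$. So Lemma 5 gives $\tau_{2k-2}\ge k/2$ for all $k\ge2$. This proves Theorem 2. $\Box$

For Theorem 3 we use the version of Gelfond's criterion in \cite[Theorem 4.2]{RW}. Fix $N\ge1$. Suppose that for every large $Y$ there is a nonzero primitive $G\in\mathbb Z[X]$ with $\deg G\le N$, $g(G)\le Y$ and
$$
v(G)\ge N g(G)+Y\deg G+c_2,
$$
where $c_2$ is a certain constant depending on $N$. The criterion says that $\xi$ is then algebraic.

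Let $n=2k-2$, and suppose that $\tau_n<\mu<\nu/2<k/3$. For large $t$ put $q=\nu t$ and $w=0$. Lemma 3 shows that $V_0(2k-1,2t)\ne E_{2k-1}$. So Lemma 4 gives $m$ and $G$ with
$$
mt+(k-m)g\le\min(\nu t,v)+O(1).
$$
Then $1\le m\le\nu$ and $g\le\nu t/k+O(1)$. In particular $t/3-g/2\to\infty$. With $Y=2t/3$ we have $g\le Y$ and
$$
v\ge mY+\left(k-\frac m2\right)g+m\left(\frac t3-\frac g2\right)-O(1),\qquad k-\frac m2\ge\nu .
$$
So the criterion applies with $N=\lfloor\nu\rfloor$, which contradicts the transcendence of $\xi$. This proves Theorem 3. $\Box$

\end{document}
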